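\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\toba}{{\mathfrak B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\atlas}{\textsf{ATLAS}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Traces and the sporadic simple groups]
{Traces and pointed Hopf algebras over\\ the sporadic simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05; 20D08}

\begin{abstract}
We give a short proof that, in characteristic zero, the only
finite-dimensional pointed Hopf algebra over a sporadic simple group is the
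group algebra. The proof covers all 26 groups. It uses neither root systems
nor a computer search.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\ku$ of characteristic $0$. A
finite group $G$ is said to \emph{collapse} if $\ku G$ is the only
finite-dimensional pointed Hopf algebra whose group of group-likes is $G$.
Conjecturally, all non-abelian finite simple groups collapse; see \cite{AC}.
The known cases include the following.

\begin{itemize}
\item The alternating groups $\mathbb A_m$, $m\geq 5$ \cite{AFGV1}.
\item The sporadic groups other than $Fi_{22}$, $B$ and $M$. This was
announced by Andruskiewitsch, Fantino, Gra\~na and Vendramin in \cite{AFGV0}
and proved in \cite{AFGV2}.
\item The simple Chevalley groups not isomorphic to $PSL(2,q)$ with
$q\equiv 3 \pmod 4$ \cite{AC}.
\end{itemize}

The proof for the sporadic groups rests on the classification of arithmetic
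root systems \cite{H}, on the theory of the Weyl groupoid \cite{AHS,HS}, and
on a computer search for suitable subracks, class by class. Later work
sharpened the search \cite{FV} and added stronger criteria \cite{AC,AHV},
which depend on further classification theorems. In this Note we give a proof
that needs none of these tools. It also applies to $Fi_{22}$, $B$ and $M$,
which are listed as open in \cite{AC}.

\begin{thm}\label{th:sporadic}
Let $G$ be one of the 26 sporadic simple groups. Then every finite-dimensional
pointed Hopf algebra $H$ with $G(H)\simeq G$ is isomorphic to $\ku G$.
\end{thm}

Theorem \ref{th:sporadic} follows from a few entries of the \atlas{}
\cite{atlas} and the next result, whose proof is the same for all simple
groups.

\begin{thm}\label{th:general}
Let $G$ be a non-abelian finite simple group and let $V$ be an irreducible
Yetter-Drinfeld module over $\ku G$ with $\dim\toba(V)<\infty$. Let $\Oc$ be
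the support of $V$ and let $x\in\Oc$.
\begin{enumerate}
\item[(a)] The element $x$ acts on $V_x$ by $-1$. In particular, its order is
even.
\item[(b)] No product of two elements of $\Oc$ generates a self-centralizing
subgroup of prime order $p\geq 11$.
\item[(c)] If $x$ is real, then $x$ is an involution.
\item[(d)] If $x$ is an involution, then it lies neither in the derived
subgroup of $C_G(x)$ nor in a subgroup isomorphic to $\mathbb A_4$.
\end{enumerate}
\end{thm}

Part (a) comes from Radford's formula for the fourth power of the antipode.
The rest comes from Lemma \ref{lem:trace}, a braided form of the classical
remark that $DL-LD=\id$ has no solution in matrices, as one sees by taking
traces. To our knowledge, these two arguments have not been applied to the
problem before.

Other ingredients have precedents. Operators similar to the $A_k$ below occur
in the factorization of the quantum symmetrizer \cite{DKKT}. The study of the
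degree three part of a Nichols algebra through Hurwitz orbits, and through
their quotients acted on by the modular group, is due to Heckenberger,
Lochmann and Vendramin \cite{HLV}. Corollary \ref{cor:real} is
\cite[2.2]{AZ}, and the exclusion of $\mathbb A_4$ in (d) is due to \cite{AF}.
Corollary \ref{cor:two} is a weak form of \cite[Th. 8.6]{HS}, the source of
the criterion of type D; see also \cite{AHS}. The passage to braided
commutators in its proof goes back to Rosso \cite{Ro}. We derive these three
known statements from Lemma \ref{lem:trace}.

\subsection{Glossary}
Let $K$ be a finite group. Our reference for Nichols algebras is \cite{AS}.

\smallbreak $\bullet$ An element of $K$ is \emph{real} if it is conjugate to
its inverse. The largest normal $2$-subgroup of $K$ is denoted by $O_2(K)$; it
contains every involution of a nilpotent normal subgroup. \emph{Baer's
theorem} \cite[Th. 3.8.2]{Go} implies that an involution $s\notin O_2(K)$ has
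a conjugate $t$ such that $\langle s,t\rangle$ is not a $2$-group.

\smallbreak $\bullet$ A \emph{Yetter-Drinfeld module} over $\ku K$ is a
$K$-module $W=\oplus_{g\in K}W_g$, here always finite-dimensional, with
$h\cdot W_g=W_{hgh^{-1}}$. Its \emph{support} is $\{g: W_g\neq0\}$. Its
braiding is $c(v\otimes v')=g\cdot v'\otimes v$ for $v\in W_g$. We call $W$
\emph{negative} if each $g$ acts on $W_g$ by $-1$. In that case
\begin{equation}\label{eq:square}
c^2(v\otimes v')=ghg^{-1}\cdot v\otimes g\cdot v'=gh\cdot(v\otimes v'),
\qquad v\in W_g,\ v'\in W_h.
\end{equation}

\smallbreak $\bullet$ The \emph{Nichols algebra} is
$\toba(W)=T(W)/\oplus_{k\geq2}\ker Q_k$, where $Q_k$ is the quantum
symmetrizer on $W^{\otimes k}$. With $c_1=c\otimes\id$ and $c_2=\id\otimes c$,
\[
Q_2=1+c,\qquad Q_3=(1+c_1+c_2c_1)(1+c_2).
\]
The Nichols algebra of a braided subspace of $W$ embeds in $\toba(W)$.

\smallbreak $\bullet$ A functional $f\in W^*$ has \emph{degree} $g$ if it
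vanishes on $W_h$ for all $h\neq g$. It then extends to a \emph{skew
derivation} $d_f$, both of $T(W)$ and of $\toba(W)$, by the rule
\begin{equation}\label{eq:leibniz}
d_f(uu')=d_f(u)\,u'+(g^{-1}\cdot u)\,d_f(u').
\end{equation}
This is the usual right skew derivation followed by the action of $g^{-1}$. It
sends elements of $K$-degree $h$ to elements of $K$-degree $g^{-1}h$. A tensor
$u\in W^{\otimes k}$ vanishes in $\toba(W)$ if and only if it is killed by all
products of $k$ skew derivations.

\smallbreak $\bullet$ For $x,y\in K$, let $\ell(x,y)$ be the least $i\geq1$
such that $xyx\cdots=yxy\cdots$, with $i$ factors on each side. This is the
length of the orbit of $(x,y)$ under the map $(x,y)\mapsto(xyx^{-1},x)$, whose
square is conjugation by $xy$. Thus $\ell(x,y)$ divides $2m$ if and only if
$(xy)^m$ is central in $\langle x,y\rangle$. If $\ell(x,y)$ is odd, then $x$
and $y$ are conjugate in $\langle x,y\rangle$.

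\smallbreak $\bullet$ Let $\rho$ and $\iota$ generate a transitive group of
permutations of a finite set $X$, and let $\cyc$ denote the number of cycles.
\emph{Euler's formula} \cite[Ch. 1]{LZ} gives
\begin{equation}\label{eq:euler}
\cyc(\rho)+\cyc(\iota)+\cyc(\rho\iota)\leq |X|+2.
\end{equation}
Suppose that equality holds and that $\iota$ is an involution without fixed
points. Then $X$ is the set of corners of a connected map on the sphere, whose
vertices are the cycles of $\rho$ and whose faces are the cycles of
$\rho\iota$.

\section{The proof}

\subsection{A general reduction}\label{subsec:general}
Let $G$ be a non-abelian finite simple group. Suppose that $H\not\simeq\ku G$
is a finite-dimensional pointed Hopf algebra with $G(H)\simeq G$. Then its
infinitesimal braiding is a non-zero Yetter-Drinfeld module with
finite-dimensional Nichols algebra \cite{AS}, and any irreducible submodule
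$V$ of it is as in Theorem \ref{th:general}. So Theorem \ref{th:sporadic}
amounts to showing that no such $V$ exists when $G$ is sporadic.

From now on, $G$, $V$ and $\Oc$ are as in Theorem \ref{th:general}. Thus $\Oc$
is a conjugacy class, and $V_x$ is an irreducible $C_G(x)$-module for
$x\in\Oc$. We set $n=\dim V_x$.

\begin{proof}[Proof of Theorem \ref{th:general} (a)]
By Schur's lemma, $x$ acts on $V_x$ by a scalar $q$. We have $q\neq1$, since
otherwise a non-zero $v\in V_x$ would generate a polynomial algebra in
$\toba(V)$.

Consider the finite-dimensional Hopf algebra $A=\toba(V)\#\ku G$, with antipode
$\mathcal S$. Radford's formula \cite{Ra} reads
$\mathcal S^4(a)=\gamma(\alpha\rightharpoonup a\leftharpoonup\alpha^{-1})\gamma^{-1}$,
where $\gamma\in G$ is the distinguished group-like of $A$ and
$\alpha:A\to\ku$ is an algebra map. The element $\gamma$ is fixed by all Hopf
algebra automorphisms of $A$, hence $\gamma\in Z(G)=1$. The map $\alpha$ is
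trivial on the perfect group $G$ and vanishes on $V$, whose elements are
nilpotent. Hence $\alpha=\varepsilon$ and $\mathcal S^4=\id$. But
$\mathcal S^2(v)=x^{-1}vx=q^{-1}v$ for $v\in V_x$. Therefore $q=-1$.
\end{proof}

\subsection{Looking at traces}
Let $W$ be a Yetter-Drinfeld module over $\ku K$, where $K$ is any finite
group. For $k\geq1$ define the \emph{rotation} $R$ of $W^{\otimes k}$ by
\[
R(v_1\otimes\cdots\otimes v_k)=v_2\otimes\cdots\otimes v_k\otimes w^{-1}\cdot v_1,
\qquad v_i\in W_{g_i},\quad w=g_1\cdots g_k.
\]
Set $A_0=\id$ and $A_k=(1-R)(\id\otimes A_{k-1})$. These operators preserve
the $K$-degree.

\begin{lem}\label{lem:trace}
If $\dim\toba(W)<\infty$, then $\ker A_k\subseteq\ker Q_k$ for all $k\geq2$.
\end{lem}

\begin{proof}
Let $L_u$ denote left multiplication by $u\in T(W)$ on $\toba(W)$. It is enough
to show that, for $u\in W^{\otimes k}$ and $D=d_{f_k}\cdots d_{f_1}$,
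\begin{equation}\label{eq:trace}
\tr(L_{A_ku}D)=D(u)\dim\toba(W).
\end{equation}
We use induction on $k$, the case $k=0$ being trivial. Let $g_i$ be the degree
of $f_i$ and let $w=g_1\cdots g_k$. We may take $u=v\otimes u'$, with $v\in W$
and $u'$ both $K$-homogeneous.

If the $K$-degree of $u$ is not $w$, then $D(u)=0$, and $L_{A_ku}D$ shifts all
$K$-degrees and so has trace $0$. Assume then that it is $w$. Applying
\eqref{eq:leibniz} $k$ times gives
\[
DL_v=L_{w^{-1}\cdot v}D+D',
\]
where $D'$ is a linear combination of products of $k-1$ skew derivations.
Since $D(u')=0$, we have $D'(u')=D(u)$. Put $u''=A_{k-1}u'$. Then
\[
\tr(L_vL_{u''}D)=\tr(L_{u''}DL_v)
=\tr(L_{u''}L_{w^{-1}\cdot v}D)+\tr(L_{u''}D').
\]
As $A_ku=v\otimes u''-u''\otimes w^{-1}\cdot v$, this says that
$\tr(L_{A_ku}D)=\tr(L_{u''}D')$. By induction, the last trace equals
$D'(u')\dim\toba(W)$.
\end{proof}

Only the cases $k=2$ and $k=3$ will be needed.

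\begin{cor}\label{cor:real}
If $\dim\toba(W)<\infty$ and $r\in K$ is real, then $r$ acts on $W_r$ by $-1$.
\end{cor}

\begin{proof}
Let $0\neq v\in W_r$ with $r\cdot v=\zeta v$. Let $v'=g\cdot v$, where
$grg^{-1}=r^{-1}$, and let $u=v\otimes v'+v'\otimes v\neq0$. The operator $A_1$
multiplies both $v$ and $v'$ by $1-\zeta^{-1}$, and $Ru=u$. Hence $A_2u=0$,
and so $0=Q_2u=(1+\zeta^{-1})u$.
\end{proof}

\begin{cor}\label{cor:cubic}
Let $W$ be negative with $\dim\toba(W)<\infty$. If a subspace
$U\subseteq W^{\otimes3}$ is stable under $c_1$ and $c_2$, then
\[
\dim\ker(1-R)|_U\leq\dim\ker(1+c_1)|_U.
\]
\end{cor}

\begin{proof}
On $W$, $W^{\otimes2}$ and $W^{\otimes3}$ the rotation equals $-1$, $-c^{-1}$
and $-(c_1c_2)^{-1}$, respectively. Thus $A_3=2(1-R)(1+c_2^{-1})$. Suppose that
$z=(1+c_2)u$ is fixed by $R$, that is, $c_1c_2z=-z$. Then $A_3c_2u=0$, whence
\[
0=Q_3c_2u=(1+c_1+c_2c_1)c_2z=c_2z-z-c_2z=-z.
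\]
So $\ker(1-R)\cap(1+c_2)U=0$. This gives the inequality with $c_2$ in place of
$c_1$. Finally, $c_1$ and $c_2$ are conjugate by the braid relation.
\end{proof}

\begin{cor}\label{cor:two}
Let $W=W'\oplus W''$ be a direct sum of negative Yetter-Drinfeld modules, with
$W'_a\neq0$ and $W''_b\neq0$. If $r=ab$ is real in $K$ and $r^2$ does not
commute with $a$, then $\dim\toba(W)=\infty$.
\end{cor}

\begin{proof}
For $u\in W'\otimes W''$, let $[u]$ be the image of $u-c(u)$ in $\toba(W)$.
These elements form a Yetter-Drinfeld module $Y$. Let $E$ be the subalgebra
generated by $Y$. Take $f\in(W')^*$ of degree $g$ and $f'\in(W'')^*$ of degree
$g'$. By \eqref{eq:leibniz},
\begin{equation}\label{eq:bracket}
d_f[u]=0,\qquad d_{f'}[u]=(f'\otimes\id)(c^{-1}-c)(u)\in W'.
\end{equation}
Hence $d_f$ vanishes on $E$, and $D=d_fd_{f'}$ satisfies
\[
D(\eta e)=D(\eta)\,e+\big((g'g)^{-1}\cdot\eta\big)D(e),
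\qquad \eta\in Y,\ e\in E.
\]
In other words, the projection $T(Y)\to E$ intertwines $d_\varphi$ with $D$,
where $\varphi=D|_Y$ has degree $g'g$. By \eqref{eq:bracket}, an element of $Y$
killed by all these $\varphi$ is killed by all products of two skew
derivations, so it is zero. Thus the $\varphi$ span $Y^*$, and the kernel of
$T(Y)\to E$ is stable under all skew derivations of $T(Y)$. Being graded and
without constant terms, this kernel vanishes in $\toba(Y)$. Therefore
$\dim\toba(Y)\leq\dim E\leq\dim\toba(W)$.

Since $r^2$ moves the subspace $W'_a\otimes W''_b$, the element $r$ has an
eigenvector $u\in(W'\otimes W'')_r$ with eigenvalue $\zeta\neq\pm1$. By
\eqref{eq:square}, $c^2u=\zeta u$, and so $[u]\neq0$ by \eqref{eq:bracket}.
Now $[u]\in Y_r$ and $r\cdot[u]=\zeta[u]$. Corollary \ref{cor:real} gives
$\dim\toba(Y)=\infty$.
\end{proof}

\subsection{Looking at triples}
We return to $V$, which is negative by part (a). Let
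$\tau=(x,y,z)\in\Oc^3$ and $w=xyz$. We call $\tau$ \emph{admissible} if the
group $Z=\langle w\rangle\cap C_G(\{x,y,z\})$ acts trivially on $V_x$, $V_y$
and $V_z$. The \emph{Hurwitz orbit} $\Omega$ of $\tau$ is its orbit under the
maps
\[
\sigma(x,y,z)=(xyx^{-1},x,z),\qquad \rho(x,y,z)=(y,z,w^{-1}xw).
\]
Both maps preserve the product $w$ and the subgroup generated by the entries.
Put $\iota=\rho^{-1}\sigma$. Then $\iota^2=\rho^{-3}$ is conjugation by $w$.

Let $X$ be the set of orbits of $\langle w\rangle$, acting by conjugation, on
$\Omega$. The permutations $\rho$ and $\iota$ generate a transitive group on
$X$, where they satisfy $\rho^3=\iota^2=1$ and $\rho\iota=\sigma$. Let $h$ be
the number of cycles of $\sigma$ on $X$.

\begin{lem}\label{lem:cycles}
If $\tau$ is admissible, then $|X|\leq3h$ and $h\leq4$. In particular, every
cycle of $\sigma$ on $X$ has length at most $9$. If $h=4$, then $X$ is the set
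of corners of a connected trivalent map on the sphere with four vertices.
\end{lem}

\begin{proof}
Write $V_\tau=V_x\otimes V_y\otimes V_z$, and likewise for the other triples.
Then $c_1V_\tau=V_{\sigma\tau}$ and $RV_\tau=V_{\rho\tau}$. Let $U$ be the space
of $w$-invariants in $\oplus_{\tau'\in\Omega}V_{\tau'}$. It is stable under
$c_1$ and $R=-(c_1c_2)^{-1}$, hence under $c_2$. Moreover $R^3=1$ on $U$.

The stabilizer in $\langle w\rangle$ of any $\tau'\in\Omega$ is $Z$. It acts
trivially on each factor of $V_{\tau'}$, because every entry of $\tau'$ is
conjugate to $x$, $y$ or $z$ in $\langle x,y,z\rangle$. Hence
$U=\oplus_{\xi\in X}U_\xi$, where averaging over $\langle w\rangle$ identifies
$V_{\tau'}$ with $U_\xi$ for any $\tau'\in\xi$. In particular,
$\dim U_\xi=n^3$. An eigenvector of $c_1$ is determined by one component in
each cycle of $\sigma$, so
\[
\dim\ker(1+c_1)|_U\leq n^3h.
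\]

Next we compute $\tr R|_U$. Suppose that $\rho$ fixes $\xi$, say
$\rho\tau'=g\tau'g^{-1}$ with $\tau'\in\xi$ and $g\in\langle w\rangle$. Then
$g^{3}w\in Z$, and $R$ acts on $U_\xi\simeq V_{\tau'}$ by
\[
v_1\otimes v_2\otimes v_3\mapsto
g^{-1}\cdot v_2\otimes g^{-1}\cdot v_3\otimes g^{-1}w^{-1}\cdot v_1.
\]
The trace of this map is the trace of $g^{-3}w^{-1}$ on the first factor,
which is $n$. So $\tr R|_U$ is a non-negative integer. Since $R^3=1$, we get
\[
\dim\ker(1-R)|_U=\tfrac13(\dim U+2\tr R|_U)\geq\tfrac13n^3|X|.
\]

Corollary \ref{cor:cubic} now gives $|X|\leq3h$. Since $\cyc(\rho)\geq|X|/3$
and $\cyc(\iota)\geq|X|/2$, formula \eqref{eq:euler} gives
$h\leq2+|X|/6\leq2+h/2$. Thus $h\leq4$. If $h=4$, then all these inequalities
are equalities, which yields the map. Finally, a cycle of $\sigma$ has length
at most $|X|-(h-1)\leq2h+1\leq9$.
\end{proof}

\subsection{Looking at conjugacy classes}

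\begin{proof}[Proof of Theorem \ref{th:general} (b)]
Let $x,y\in\Oc$ be such that $P=\langle xy\rangle$ is self-centralizing of
prime order $p\geq11$. By (a), $x\notin P$. Hence only the identity commutes
with both $xy$ and $x$, and $\tau=(x,y,x)$ is admissible.

If $\sigma^i\tau=g\tau g^{-1}$, then $g$ commutes with $xy$ and with the third
entry $x$. So $g=1$ and $\ell(x,y)$ divides $i$. Then $(xy)^i$ commutes with
$x$, and $p$ divides $i$. The cycle of $\sigma$ through $\tau$ in $X$ has
therefore length at least $11$, against Lemma \ref{lem:cycles}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general} (c)]
Suppose that $x\neq x^{-1}\in\Oc$, and let $s$ be the involution in
$\langle x\rangle$. As $O_2(G)=1$, we may choose a subgroup $K$ minimal subject
to $x\in K$ and $s\notin O_2(K)$. By Baer's theorem, $x$ has a $K$-conjugate
$y$ such that $\langle s,t\rangle$ is not a $2$-group, where $t$ is the
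involution in $\langle y\rangle$. Then $s\notin O_2(\langle x,y\rangle)$, so
$K=\langle x,y\rangle$. Put $\ell_\pm=\ell(x^{\pm1},y)$. Since $K$ is not
abelian, $\ell_\pm\geq3$.

\smallbreak\emph{Step 1. The triple $\tau=(x^{-1},x,y)$ is admissible, and in
$X$ the cycles of $\sigma$ through $\tau$, $\rho\tau$, $\rho^2\tau$ are
distinct, of lengths $2$, $\ell_+$, $\ell_-$.}

Here $w=y$. If $y^j$ commutes with $x$, then it is central in $K$, so it equals
its conjugate $x^j$. As $s$ is not central, $j$ is even. Thus $y^j=x^j$ acts
trivially on $V_{x^{-1}}$, $V_x$ and $V_y$, and $\tau$ is admissible.

No power of $y$ inverts $x$. Indeed, such a power would have even order, so $t$
would normalize $\langle x\rangle$ and commute with $s$. It follows that $\tau$
and $\sigma\tau=(x,x^{-1},y)$ form a cycle of length $2$ in $X$.

We have $\rho\tau=(x,y,y^{-1}x^{-1}y)$, and $\rho^2\tau=(y,x^{-1},x)$ in $X$.
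The map $\sigma$ fixes third entries, and no two of $y$, $x^{-1}$, $x$ are
conjugate under $\langle y\rangle$. So the three cycles are distinct. A power
of $y$ commuting with the third entry of $\rho\tau$ or $\rho^2\tau$ is central
in $K$. Hence the cycles through these two triples have the same length in $X$
as in $\Omega$, namely $\ell_+$ and $\ell_-$.

\smallbreak\emph{Step 2. Up to order, $(\ell_+,\ell_-)$ is $(4,4)$, $(3,4)$,
$(3,3)$ or $(3,6)$.}

We apply Lemma \ref{lem:cycles}. If $h=3$, then $2+\ell_++\ell_-\leq9$ and the
claim is clear. If $h=4$, then the map has a face with two sides, lying between
the faces of lengths $\ell_+$ and $\ell_-$. Flatten this face to an edge and
forget its two endpoints, which have become bivalent. The result is a connected
trivalent map on the sphere with two vertices, and two of its three faces have
lengths $\ell_+-2$ and $\ell_--2$. There are just two such maps. One consists
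of three parallel edges and has faces of lengths $2,2,2$. The other consists of
two loops joined by an edge and has faces of lengths $1,1,4$. The claim
follows.

\smallbreak\emph{Step 3. None of these cases occurs.}

We compute in $\overline K=K/Z(K)$. In the case $(4,4)$ we have
$(xy)^2=(x^{-2}\,xy)^2=1$. So $xy$ inverts $x^2$, and $\langle x^2\rangle$ is
normal in $\overline K$. Modulo this subgroup, the conjugate elements $x$ and
$y$ satisfy $x^2=y^2=(xy)^2=1$. They commute there, hence they coincide. Thus
$\overline K$ is cyclic and $K$ is abelian, a contradiction.

In the other cases, choose $x_1\in\{x,x^{-1}\}$ with $\ell(x_1,y)=3$. In
$\overline K$ put $a=x_1yx_1$, $b=x_1y$ and $a_i=b^iab^{-i}$. Then
\[
a^2=b^3=1,\qquad x_1=b^{-1}a,\qquad y=ab^{-1},\qquad x_1^{-1}y=a_0a_1.
\]
In the case $(3,4)$ we have $(a_0a_1)^2=1$. So $a_0,a_1,a_2$ commute and
generate a normal subgroup of $\overline K$ of index dividing $3$. Its preimage
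in $K$ is nilpotent, normal and contains $s$. This contradicts
$s\notin O_2(K)$.

In the cases $(3,3)$ and $(3,6)$ we have $(a_0a_1)^3=1$. So $a_0,a_1,a_2$
satisfy the Coxeter relations of type $\widetilde A_2$, and $b$ permutes them
cyclically. Hence $\overline K$ is a quotient of the extended affine Weyl group
$\Z^2\rtimes\mathbb S_3$, in which $b^{-1}a$ lies over a transposition. Let
$T\leq K$ be the preimage of the image of $\Z^2$. It is nilpotent and normal,
so $s\notin T$, while $x^2\in T$. Therefore $x^2\neq1$ has odd order, and $xT$
generates its own centralizer in $K/T$.

If an element of $K$ inverted $x$, it would lie in $T\cup Tx$. Then an element
of $T$ would invert $x^2\in T$, which is impossible in a nilpotent group. So
$x^{-1}$ and $y$ are not conjugate in $K$, and $\ell_-$ is even. Thus
$\ell_-=6$ and $\ell_+=3$. Now work in $K$. Conjugation by $xyx$ interchanges
$x$ and $y$, so it inverts $r=x^{-1}y$. Also $r^2$ does not commute with $x$,
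since $\ell_-\nmid4$. Let $W'$ and $W''$ be the sums of the $V_g$ over the
$K$-classes of $x^{-1}$ and of $y$, respectively. By Corollary \ref{cor:two},
the braided subspace $W'\oplus W''$ of $V$ has an infinite-dimensional Nichols
algebra, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general} (d)]
By Baer's theorem, $x$ inverts an element $r\neq1$ of odd order. In the
dihedral group $K=\langle x,r\rangle$ the centralizer of $x$ is
$\langle x\rangle$. So the sum of the $V_g$ over the $K$-class of $x$ splits
into $n$ Yetter-Drinfeld modules over $\ku K$, each supported on that class.
Corollary \ref{cor:two}, with $a=x$ and $b=xr$, forces $n=1$. Thus $C_G(x)$
acts on $V_x$ by a linear character with value $-1$ at $x$, and $x$ is not in
the derived subgroup of $C_G(x)$.

Suppose now that $x,y,z$ are the involutions of a subgroup $\mathbb A_4$, and
let $y$ act on $V_x$ by $\epsilon=\pm1$. Then $z=xy$ acts on $V_x$ by
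$-\epsilon$. Conjugating by an element of order $3$, we see that $z$ acts on
$V_y$ by $\epsilon$. By \eqref{eq:square}, $c^2=-1$ on $V_x\otimes V_y$, and
likewise for the other ordered pairs of distinct involutions. Let $U$ be the
sum of the $V_\tau$ over the six orderings $\tau$ of $x,y,z$. Then $c_1^2=-1$
on $U$, so $1+c_1$ is injective there. As $xyz=1$, the rotation $R$ is the
plain cyclic shift on $U$, and it has non-zero fixed vectors. This contradicts
Corollary \ref{cor:cubic}.
\end{proof}

\subsection{The sporadic groups}
Let $G$ be sporadic. We take two facts from the \atlas{} \cite{atlas}.

\begin{enumerate}
\item[(A)] Every element of order $4$ is real. Every involution is a square,
except possibly in the following nine classes.
\begin{itemize}
\item The class 2A of $Fi_{22}$, $Fi_{23}$ and $B$. These involutions are
central in the perfect subgroups $2{\cdot}U_6(2)$, $2{\cdot}Fi_{22}$ and
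$2{\cdot}{}^2E_6(2)$, respectively.
\item The class 2A of $M_{12}$ and $J_1$, and the class 2B of $J_2$, $HS$,
$Co_3$ and $Ru$. These involutions lie in subgroups $\mathbb A_4$, visible in
the maximal subgroups $\mathbb A_4\times\mathbb S_3$, $2\times\mathbb A_5$,
$\mathbb A_4\times\mathbb A_5$, $5{:}4\times\mathbb A_5$,
$\mathbb A_4\times\mathbb S_5$ and $(2^2\times Sz(8)){:}3$, respectively.
\end{itemize}

\item[(B)] In $M_{12}$, $M_{22}$, $J_1$, $J_2$, $J_3$ and $Co_1$, all elements
of even order are real. For each other group, Table \ref{tab:data} gives the
possible orders of a non-real element $x$ of even order, an upper bound $m$ for
$|C_G(x)|$, and the order $p$ of a self-centralizing subgroup
$\langle g\rangle$ of prime order. The last column lists the degrees smaller
than $m\sqrt p$ of the non-trivial irreducible complex characters $\chi$. Each
degree is followed by $|\chi(g)|$ in brackets, unless it is divisible by $p$,
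in which case $\chi(g)=0$.
\end{enumerate}

\begin{table}[ht]
\caption{Non-real elements of even order.}\label{tab:data}
\small
\begin{tabular}{|c|l|c|c|l|}
\hline
$G$ & order of $x$ & $m$ & $p$ & degrees below $m\sqrt p$\\ \hline
$M_{11}$ & 8 & 8 & 11 & $10\,[1]$, $11$, $16\,[\sqrt3]$\\
$M_{23}$ & 14 & 14 & 23 & $22\,[1]$, $45\,[1]$\\
$M_{24}$ & 14 & 14 & 23 & $23$, $45\,[1]$\\
$HS$ & 20 & 20 & 11 & 22\\
$McL$ & 14, 30 & 30 & 11 & 22\\
$Co_3$ & 20, 22 & 22 & 23 & 23\\
$Co_2$ & 14, 30 & 30 & 23 & 23\\
$Suz$ & 6, 18 & 1296 & 13 & 143, 364, 780, 1001, 3432\\
$He$ & 14, 28 & 56 & 17 & 51, 153\\
$HN$ & 40 & 40 & 19 & 133\\
$Th$ & 12, 24, 30, 36 & 1728 & 31 & 248, 4123\\
$Ru$ & 16 & 16 & 29 & none\\
$O'N$ & 20 & 20 & 31 & none\\
$Ly$ & 22 & 22 & 67 & none\\
$J_4$ & 14, 28, 42 & 84 & 43 & none\\
$Fi_{22}$ & 16, 18, 22 & 108 & 13 & 78\\
$Fi_{23}$ & 16, 22 & 100 & 23 & none\\
$Fi'_{24}$ & 18 & $10^4$ & 29 & 8671\\
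$B$ & 30, 32, 46 & $10^4$ & 47 & 4371\\
$M$ & at least 40 & $10^4$ & 71 & none\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem \ref{th:sporadic}]
Suppose that $V$ is as in Theorem \ref{th:general}, and let $x\in\Oc$. By (a),
$x$ has even order.

Assume that $x$ is real. By (c), it is an involution. If $x=k^2$, then by (A)
some $k'\in G$ inverts $k$. Both $k$ and $k'$ centralize $x$, and their
commutator is $x$, against (d). So $x$ belongs to one of the nine classes in
(A), and (d) excludes each of them.

Assume that $x$ is not real, and take $m$, $p$ and $g$ as in (B). Every
irreducible character $\chi\neq1$ satisfies $|\chi(g)|\leq\chi(1)/m$. For the
degrees in Table \ref{tab:data} this is seen there. For the others it follows
from $|\chi(g)|^2\leq|C_G(g)|=p$. Therefore
\[
\Big|\sum_{\chi\neq1}\frac{\chi(x)^2\,\overline{\chi(g)}}{\chi(1)}\Big|
\leq\frac1m\sum_{\chi\neq1}|\chi(x)|^2=\frac{|C_G(x)|-1}{m}<1.
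\]
The number of ways of writing $g$ as a product of two elements of $\Oc$ is
\[
\frac{|\Oc|^2}{|G|}\sum_{\chi}\frac{\chi(x)^2\,\overline{\chi(g)}}{\chi(1)},
\]
see \cite[Th. 4.2.12]{Go}. By the estimate, it is not zero. This contradicts
(b).
\end{proof}

\begin{rem}
Theorem \ref{th:general} also shows that $PSL(2,q)$ collapses for every odd
$q>3$, including the case $q\equiv3\pmod4$ left open in \cite{AC}. Indeed, in
these groups every element of even order is real, and every involution lies in
a subgroup $\mathbb A_4$.
\end{rem}

\end{document}
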